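\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newenvironment{notation}{\begin{list}{}{\setlength{\labelwidth}{4\parindent}
  \setlength{\labelsep}{\parindent}\setlength{\leftmargin}{5\parindent}
  \setlength{\itemsep}{0pt}}}{\end{list}}
\newenvironment{parts}{\begin{list}{}{\setlength{\labelwidth}{1.5\parindent}
  \setlength{\labelsep}{.5\parindent}\setlength{\leftmargin}{2\parindent}
  \setlength{\itemsep}{0pt}}}{\end{list}}
\newcommand{\Part}[1]{\item[\upshape#1]}
\newcommand{\Step}[2]{\par\smallskip\noindent\textbf{Step #1: #2.}\enspace}

\newcommand{\Kbar}{{\bar K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
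\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\f}{\varphi}

\begin{document}

\title[FOM-versus-FOD over Arbitrary Fields]
{Uniform Field-of-Definition/Field-of-Moduli Bounds over Arbitrary Fields}
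\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an endomorphism of $\PP^N$, over any field whatsoever, has a
field of definition whose degree over the field of moduli is bounded in terms
of $N$ alone. The automorphism group may be wild or non-reduced. This follows
from a general theorem: a homogeneous space for a linear algebraic group has a
closed point whose degree is bounded independently of the field and of the
stabilizer. We obtain similar bounds for all pointed varieties and, in
characteristic~$0$, for all rationally connected varieties and all polarized
dynamical systems. We also show that over $\FF_p(t)$ the bound fails, already on
$\PP^1$, if the field of moduli is read off from the coarse moduli space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{section:intro}

Informally, the problem studied in this paper is the following. The isomorphism
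class of a geometric object may be defined over a field $K$ even though no
member of that class is. The smallest field over which the class is defined is
the \emph{field of moduli} (FOM), and a field over which some member is defined
is a \emph{field of definition} (FOD). One would like to know how far above the
FOM one has to go in order to reach a FOD.

Doyle and Silverman~\cite{DS} proved the first general bound of this kind for
dynamical systems on $\PP^N$, over number fields and their completions. Their
bound depends on $N$ and on the degree of the map, and they asked whether $N$
alone suffices. Bresciani~\cite{Br} showed that it does in characteristic~$0$.
Our main goal is to settle the question over every field. We also prove bounds
for large classes of varieties other than~$\PP^N$.

We fix some notation before stating the results.

\begin{notation}
\item[$K$] a field, of any characteristic and not necessarily perfect.
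\item[$\Kbar$] an algebraic closure of $K$.
\item[$\End_d^N$] the scheme of degree $d$ endomorphisms of $\PP^N$.
\item[$f^\f$] the conjugate $\f^{-1}\circ f\circ\f$ of $f$ by $\f\in\PGL_{N+1}$.
\item[$O_f$] the conjugacy class of $f\in\End_d^N(\Kbar)$, viewed as a reduced
  locally closed subscheme of $(\End_d^N)_\Kbar$.
\item[$\Mcal_d^N$] the coarse moduli space $\End_d^N/\PGL_{N+1}$.
\end{notation}

\begin{definition}
The FOM of $f$ is \emph{contained in $K$} if $O_f$ is the base change of a
locally closed subscheme of $(\End_d^N)_K$. A field $L$ with
$K\subseteq L\subseteq\Kbar$ is a FOD for $f$ if some conjugate $f^\f$ has
coefficients in $L$.
\end{definition}

Every FOD contains the FOM. For perfect $K$, Galois descent shows that the FOM
is contained in $K$ exactly when $f$ is conjugate to $f^\sigma$ for every
$\sigma\in\Aut(\Kbar/K)$, so we recover the usual notion.

\begin{theorem}
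\label{theorem:PN}
For each $N\ge1$ there is a constant $C(N)$ with the following property. Let $K$
be any field, and let $f$ be an endomorphism of $\PP^N$ over $\Kbar$.
\begin{parts}
\Part{(a)} If the FOM of $f$ is contained in $K$, then $f$ has a FOD $L$ with
\[
  [L:K]\le C(N).
\]
\Part{(b)} If $f$ is conjugate to $f^\sigma$ for every
$\sigma\in\Aut(\Kbar/K)$, then $f$ has a FOD that is finite over $K$ and has
separable degree at most $C(N)$.
\end{parts}
\end{theorem}

The earlier results are in characteristic~$0$. On $\PP^1$, Silverman~\cite{Si1}
proved that the FOM is a FOD for maps of even degree, and Hidalgo~\cite{Hi}
proved that a quadratic extension always suffices. Hutz and Manes~\cite{HM}
studied maps of $\PP^N$ without automorphisms. The proof in~\cite{DS} uses the
complete reducibility of representations of $\Aut(f)$. The proof in~\cite{Br}
uses Jordan's theorem and the Lang--Nishimura theorem for tame
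stacks~\cite{BV1}.

None of these tools is available in characteristic $p$. For example, if $q$ is a
power of $p$, then the $q$-power map commutes with all of $\PGL_{N+1}(\FF_q)$,
and the automorphism group scheme of $z^{q+1}$ contains the infinitesimal group
$\mu_q$. Indeed, one natural form of the bound is false. In characteristic~$0$
the FOM is also the residue field of the point
$\langle f\rangle\in\Mcal_d^N$. The next result shows that this description
cannot be used over imperfect fields, and that the word ``separable'' is needed
in Theorem~\ref{theorem:PN}(b).

\begin{theorem}
\label{theorem:example}
Let $K=\FF_p(t)$, let $q\ge3$ be a power of $p$, and let
\[
  f(z)=z+\frac{t^{1/q}}{z^q-z}.
\]
Then $\langle f\rangle\in\Mcal_{q+1}^1(K)$, but every FOD $L$ for $f$ satisfies
$[L:K]\ge q/2$.
\end{theorem}

Theorem~\ref{theorem:PN} is a consequence of a statement about algebraic
groups. We give a special case here; the full version is
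Theorem~\ref{theorem:families}.

\begin{theorem}
\label{theorem:homog}
For each $n\ge1$ there is a constant $C_1(n)$ such that every homogeneous space
for $\GL_n$ or $\PGL_n$, over any field, has a closed point of degree at most
$C_1(n)$. The geometric stabilizer may be an arbitrary closed subgroup scheme.
\end{theorem}

Our last result replaces $\PP^N$ by other varieties. The terminology is recalled
in Section~\ref{section:varieties}. The constants do not depend on the variety,
although in each case the varieties form an unbounded family.

\begin{theorem}
\label{theorem:varieties}
Let $V$ be a projective variety of dimension $N$ over $\Kbar$, equipped with an
additional structure $\xi$, and suppose that the FOM of $(V,\xi)$ is contained
in $K$.
\begin{parts}
\Part{(a)} If $\xi$ includes a marked smooth point of $V$, then there is a FOD
of degree at most $C_1(N)$ over $K$. When $N=1$, the field $K$ is itself a FOD.
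\Part{(b)} If $K$ has characteristic $0$, $V$ is rationally connected, and
$\Aut(V,\xi)$ is finite, then there is a FOD of degree at most $C_2(N)$.
\Part{(c)} If $K$ has characteristic $0$, $V$ is normal, and $\xi$ is a
polarized dynamical system of degree $d\ge2$, then there is a FOD of degree at
most $C_3(N,d)$.
\end{parts}
\end{theorem}

Part~(a) holds in every characteristic. For pointed curves it was previously
known under a tameness hypothesis; see~\cite{DE,BV2}. In characteristic~$0$ with
finite automorphism group, a bound as in~(a) follows from~\cite{Br}. Part~(b)
carries Bresciani's dimension-only bound from $\PP^N$ to all rationally
connected varieties, and part~(c) carries the Doyle--Silverman theorem to all
polarized dynamical systems.

\begin{remark}
The proof of Theorem~\ref{theorem:PN} uses nothing about $\End_d^N$ except that
$\PGL_{N+1}$ acts on it. It applies equally to rational maps, to maps with
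portraits, and to closed subschemes of $\PP^N$. Unlike~\cite{Br}, it does not
require the automorphism group to be finite.
\end{remark}

\begin{remark}
The work in~\cite{DS} was motivated by the Uniform Boundedness
Conjecture of Morton and Silverman~\cite{MS}. We do not prove any new case of
that conjecture. We also make no attempt to compute our constants.
\end{remark}

\begin{question}
Can the field $L$ in Theorem~\ref{theorem:PN}(a) always be chosen separable over
$K$? Does Theorem~\ref{theorem:varieties}(b) hold in characteristic $p$ for
separably rationally connected varieties?
\end{question}

Here is an outline of the paper and of the main proof.
Section~\ref{section:homog} attaches an invariant $c(G)$ to an algebraic group
$G$ and shows that it is submultiplicative in extensions. In
Section~\ref{section:prelim} we break up the groups in a family into boundedly
many elementary pieces, which reduces the problem to simple groups.
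Section~\ref{section:LP} states the theorem of Larsen and Pink that takes the
place of Jordan's theorem.

The main argument is in Section~\ref{section:main}. To a point with stabilizer
$H$ we attach two linear spaces, namely the Lie algebra of $H$ and the span of
$H$ in a fixed representation. If either one moves with the point, then we get a
map to a Grassmannian, and its fibers are homogeneous spaces for smaller groups.
If neither moves, then $H$ is trivial or is a finite group of Lie type. In the
latter case we show that the homogeneous space contains a canonical finite
subscheme of bounded length. Sections~\ref{section:varieties}
and~\ref{section:example} prove Theorems~\ref{theorem:varieties}
and~\ref{theorem:example}, respectively.

\section{Homogeneous Spaces and Points of Small Degree}
\label{section:homog}

An \emph{algebraic group} is an affine group scheme of finite type over a field.
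It need not be smooth or connected. Subgroups, kernels, and stabilizers are
always taken in the scheme-theoretic sense. We use \cite{DG,Mi} for basic facts.

\begin{definition}
A \emph{homogeneous space} for $G/K$ is a $K$-scheme $X$ of finite type with a
$G$-action such that $X_\Kbar\cong G_\Kbar/H$ equivariantly for some subgroup
$H$ of $G_\Kbar$. For a scheme or stack $X$ over $K$ we set
\[
  \delta(X):=\min\bigl\{[L:K]:X(L)\ne\emptyset\bigr\}.
\]
We let $c(G)$ be the supremum of $\delta(X)$, taken over all field extensions
$M/K$ and all homogeneous spaces $X/M$ for $G_M$.
\end{definition}

Taking composita shows that every finite extension $K'/K$ satisfies
\begin{equation}
  \label{eqn:basechange}
  c(G)\le[K':K]\cdot c(G_{K'}).
\end{equation}
The quotients $G/H$ are quasi-projective, and descent along a finite field
extension is effective for quasi-projective schemes
\cite[VIII, Corollaire~7.7]{SGA1}. So an fppf sheaf with $G$-action that takes
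the form $G/H$ over a finite extension of $K$ is a homogeneous space.

The following d\'evissage is classical; compare~\cite[Lemma~4]{LA}.

\begin{lemma}
\label{lemma:devissage}
Let $G$ be an algebraic group over $K$.
\begin{parts}
\Part{(a)} Let $P$ be a normal subgroup of $G$, and let $X$ be a homogeneous
space for $G$. Then $X/P$ is a homogeneous space for $G/P$, and
$\delta(X)\le c(P)\,\delta(X/P)$. In particular, $c(G)\le c(P)\,c(G/P)$.
\Part{(b)} If $G$ is finite of order $n$, then $c(G)\le n$.
\Part{(c)} $c(\GG_a)=c(\GG_m)=1$.
\end{parts}
\end{lemma}

\begin{proof}
(a)\enspace Over a finite extension we have $X=G/H$, and there the fppf quotient
$X/P$ is $G/PH$. Hence $X/P$ is a homogeneous space for $G/P$. A fiber of
$X\to X/P$ is geometrically isomorphic to $P/(P\cap H')$ for a conjugate $H'$ of
$H$, so it is a homogeneous space for $P$. Apply this to the fiber over a point
of degree $\delta(X/P)$.
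\par\noindent(b)\enspace A homogeneous space for $G$ is a nonempty finite scheme
of length at most $n$.
\par\noindent(c)\enspace Since $G$ is commutative, $X$ is a torsor for the
quotient of $G$ by the kernel of the action. This quotient is either trivial or
isomorphic to $G$, and torsors for $\GG_a$ and $\GG_m$ over a field are trivial.
\end{proof}

\section{Preliminary Results on Families of Groups}
\label{section:prelim}

\begin{definition}
A \emph{family of groups} is an affine group scheme $\Gcal\to T$ of finite type,
where $T$ is a scheme of finite type over $\ZZ$. Its \emph{members} are the
fibers $\Gcal_t$ over the points $t\in T(K)$, where $K$ ranges over all fields.
A \emph{split simple group} is a split semisimple group whose root system is
irreducible.
\end{definition}

Every split simple group is the base change of a Chevalley group $\bfG$ over
$\ZZ$, and only finitely many such $\bfG$ have a given dimension.

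\begin{proposition}
\label{proposition:series}
For every family of groups there is an integer $n$ with the following property.
Each member acquires, over an extension of degree at most $n$, a subnormal
series of length at most $n$ in which every factor is $\GG_a$, or $\GG_m$, or a
split simple group, or a finite group scheme of order at most $n$.
\end{proposition}

\begin{proof}
By Noetherian induction we may assume that $T$ is integral, and it suffices to
treat the members over some dense open subset of $T$.

Let $G$ be the geometric generic fiber. In characteristic $p$, the quotient of
$G$ by a sufficiently high Frobenius kernel is smooth. In characteristic~$0$,
the group $G$ is already smooth. Over an algebraically closed field, a smooth
group is built from its component group, its radical, and a semisimple group.
The radical is an iterated extension of copies of $\GG_a$ and $\GG_m$, and the
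semisimple group modulo its finite center is a product of split simple groups.
So $G$ has a series of the required type, given by exact sequences
\[
  1\longrightarrow G_{i+1}\longrightarrow G_i\longrightarrow Q_i\longrightarrow1 .
\]

These data are defined over a finite extension of the function field of $T$.
They therefore spread out over a finite locally free cover $T'$ of a dense open
set $U\subseteq T$. After shrinking $U$, each map $G_i\to Q_i$ is faithfully
flat with kernel $G_{i+1}$, and each $Q_i$ is $\GG_a$, $\GG_m$, a Chevalley
group, or finite locally free over $T'$. These properties are preserved by base
change. Finally, a $K$-point of $U$ lifts to $T'$ over an extension of degree at
most $\deg(T'/U)$.
\end{proof}

We will repeatedly produce points by taking linear sections.

\begin{lemma}
\label{lemma:section}
Let $K$ be infinite, and let $Y\subseteq\PP^m_K$ be a geometrically integral
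locally closed subscheme whose closure has degree $e$. Then $\delta(Y)\le e$.
\end{lemma}

\begin{proof}
A general linear subspace of codimension $\dim Y$ misses both the boundary and
the non-smooth locus of $Y$, and it meets $Y$ in a finite scheme of length $e$.
Since $K$ is infinite, there is such a subspace defined over $K$.
\end{proof}

\section{Finite Subgroups of Simple Groups}
\label{section:LP}

Let $G$ be an adjoint simple group over an algebraically closed field of
characteristic $p>0$. A \emph{Frobenius map} is an endomorphism $F$ of $G$ such
that some power of $F$ is the Frobenius endomorphism attached to a model of $G$
over a finite field. Its fixed points form a finite group $G^F$.

\begin{theorem}[Larsen--Pink {\cite[Theorem~0.5]{LP}}]
\label{theorem:LP}
Let $\bfG$ be an adjoint Chevalley group with irreducible root system. There is
a representation $\rho_0$ of $\bfG$ on a free $\ZZ$-module of finite rank with
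the following property. Let $\Omega$ be an algebraically closed field, let
$G=\bfG_\Omega$, and let $H\subset G(\Omega)$ be a finite group. Suppose that
every $H$-invariant subspace of $\rho_0\otimes\Omega$ is $G$-invariant. Then
$\Omega$ has positive characteristic, and there is a Frobenius map $F$ of $G$
such that
\[
  (G^F)^\der\subseteq H\subseteq G^F.
\]
\end{theorem}

We need two standard facts about the groups that appear here.

\begin{lemma}
\label{lemma:frobenius}
Let $F$ be a Frobenius map of $G=\bfG_\Omega$.
\begin{parts}
\Part{(a)} There are an element $h\in G(\Omega)$ and an endomorphism $F_0$ of
$\bfG_{\FF_p}$ such that $F=\Int(h)\circ F_0\circ\Int(h)^{-1}$. The fixed
subgroup scheme of $F_0$ is finite and \'etale over $\FF_p$.
\Part{(b)} The index $[G^F:(G^F)^\der]$ is bounded in terms of $\bfG$.
\end{parts}
\end{lemma}

\begin{proof}
(a)\enspace After composing with an inner automorphism, $F$ preserves the
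standard Borel subgroup and maximal torus, so it induces an isogeny of root
data. The isogeny theorem \cite[Chapter~23]{Mi} then gives
$F=\Int(g)\circ F_0$ with $F_0$ defined over $\FF_p$. Some power of $F$ has zero
differential, so $dF_0$ is nilpotent. Hence the fixed subgroup of $F_0$ has
trivial Lie algebra, and by Lang's theorem~\cite{La} we can write
$g=hF_0(h)^{-1}$. This $h$ has the required property.
\par\noindent(b)\enspace The fixed points in the simply connected cover of $G$
map onto a subgroup of $G^F$ whose index is at most the order of the fundamental
group of the root system. Apart from eight exceptional finite groups, this
subgroup is simple and non-abelian, and hence is contained in $(G^F)^\der$. See
\cite[Theorems~2.2.6 and~2.2.7]{GLS}.
\end{proof}

\section{A Degree Bound for Homogeneous Spaces}
\label{section:main}

We can now state and prove the general form of Theorem~\ref{theorem:homog}.
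The idea of descending through a bounded supply of proper subgroups is taken
from~\cite{LP}. Here the descent must be carried out over $K$, and the
stabilizer may be non-reduced.

\begin{theorem}
\label{theorem:families}
The invariant $c(G)$ is bounded as $G$ ranges over the members of any given
family of groups.
\end{theorem}

We consider two assertions for each $r\ge0$.
\begin{parts}
\Part{$(A_r)$} In any given family, $c(G)$ is bounded on the members of dimension
at most $r$.
\Part{$(B_r)$} The invariant $c(G)$ is bounded on the split simple groups of
dimension at most $r$, over all fields.
\end{parts}
Proposition~\ref{proposition:series}, Lemma~\ref{lemma:devissage},
and~\eqref{eqn:basechange} show that $(B_r)$ implies $(A_r)$, and $(B_0)$ is
vacuous. So we need to prove that $(A_{r-1})$ implies $(B_r)$. The induction
hypothesis enters through the following result.

\begin{proposition}
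\label{proposition:grassmannian}
Assume $(A_{r-1})$. Let $\bfG$ be a Chevalley group of dimension at most $r$,
and let $E$ be a representation of $\bfG$ on a free $\ZZ$-module of finite rank.
There is a constant $b=b(\bfG,E)$ with the following property. Let $K$ be an
infinite field, let $X$ be a homogeneous space for $G=\bfG_K$, and let
\[
  \alpha:E\otimes\Ocal_X\longrightarrow\Fcal
\]
be a map of $G$-equivariant vector bundles on $X$. If the subspace
$\ker(\alpha_x)\subseteq E\otimes\Kbar$ fails to be $G$-invariant for some
$x\in X(\Kbar)$, then $\delta(X)\le b$.
\end{proposition}

\begin{proof}
Since $G$ is smooth and connected, $X$ is smooth and geometrically integral. By
homogeneity $\alpha$ has constant rank. Its kernel is therefore a subbundle,
which defines a $G$-equivariant $K$-morphism
\[
  \psi:X\longrightarrow\operatorname{Gr}(E)_K,\qquad x\longmapsto\ker(\alpha_x).
\]
Here $\operatorname{Gr}(E)$ is the disjoint union of the Grassmannians of $E$.

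The image $Y$ of $\psi$ is a geometrically integral locally closed subscheme, and
$Y_\Kbar$ is a single orbit. Fix an embedding of $\bfG$ in an affine space over
$\ZZ$. In Pl\"ucker coordinates, the orbit maps are given by polynomials whose
degrees are bounded in terms of $\bfG$ and $E$. By B\'ezout's theorem, the
closure of $Y$ has degree at most some $e=e(\bfG,E)$. Lemma~\ref{lemma:section}
provides a point $y\in Y(K')$ with $[K':K]\le e$.

Let $G_y\subseteq G_{K'}$ be the stabilizer of $y$. If $x$ is a geometric point
over $y$ with stabilizer $H$, then the fiber $\psi^{-1}(y)$ is geometrically
$G_y/H$. So $\psi^{-1}(y)$ is a homogeneous space for $G_y$, and
\[
  \delta(X)\le e\cdot c(G_y).
\]
The group $G_y$ is a member of a fixed family, namely the universal stabilizer
over $\operatorname{Gr}(E)$. By hypothesis $y$ is not a fixed point, so
$\dim G_y<\dim G\le r$. Hence $(A_{r-1})$ bounds $c(G_y)$.
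\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theorem:families}$]
Assume $(A_{r-1})$. Let $G$ be a split simple group of dimension at most $r$
over a field $K$, and let $X$ be a homogeneous space for $G$. We must bound
$\delta(X)$. Throughout the proof, ``bounded'' means bounded in terms of $r$.
If $K$ is finite, then $X(K)\ne\emptyset$ by Lang's theorem~\cite{La}, so we
assume that $K$ is infinite.

\Step{1}{Reduction to a faithful action}
Let $P$ be the kernel of the action of $G$ on $X$. If $P=G$, then $X=\Spec K$.
Otherwise $P$ is finite, and $G/P$ is a split simple group of the same dimension
as $G$. We replace $G$ by $G/P$. The order of $P$ may be arbitrarily large, but
this step changes neither $X$ nor $K$.

Fix $x\in X(\Kbar)$ and let $H$ be its stabilizer. A normal subgroup of
$G_\Kbar$ that lies in $H$ acts trivially on $G_\Kbar/H$. So $H$ now contains no
nontrivial normal subgroup of $G_\Kbar$.

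\Step{2}{Reduction to an \'etale stabilizer}
Differentiating the action gives an equivariant map
\[
  \Lie(G)\otimes\Ocal_X\longrightarrow T_X
\]
whose kernel at $x$ is $\Lie(H)$. If $\Lie(H)$ is not $G$-invariant, then
Proposition~\ref{proposition:grassmannian} bounds $\delta(X)$.

Suppose that $\Lie(H)$ is $G$-invariant. Let $H_1$ be the identity component of
$H$ in characteristic~$0$, and the Frobenius kernel of $H$ in characteristic
$p$. In both cases $\Lie(H_1)=\Lie(H)$, and this Lie algebra determines $H_1$
among subgroups of the same kind \cite[II, \S\S6--7]{DG}. Hence $G(\Kbar)$
normalizes $H_1$. As $G$ is smooth, $H_1$ is normal in $G_\Kbar$, so it is
trivial by Step~1. Thus $\Lie(H)=0$, and $H$ is finite and \'etale.

\Step{3}{Reduction to an adjoint group}
The center $Z$ of $G$ has bounded order. By Lemma~\ref{lemma:devissage}(a,b), we
may replace $(G,X)$ by $(G/Z,X/Z)$. The new stabilizer is a quotient of $H$, so
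it is still finite and \'etale. From now on $G=\bfG_K$ is adjoint, and we
identify $H$ with its group of $\Kbar$-points.

For each of the finitely many possible $\bfG$, fix a closed immersion
$\rho:\bfG\to\GL(W)$ over $\ZZ$ that has the representation $\rho_0$ of
Theorem~\ref{theorem:LP} as a direct summand.

Suppose that $H=1$, so that $X$ is a $G$-torsor. The induced $\GL(W)$-torsor is
trivial by Hilbert's Theorem~90. Hence $X$ embeds in $\GL(W)_K$ as a subvariety
that is geometrically a coset of $\rho(G)$. Such a coset has bounded degree, so
Lemma~\ref{lemma:section} bounds $\delta(X)$. We may therefore assume that
$H\ne1$.

\Step{4}{The span of the stabilizer}
Let
\[
  \Scal:=\bigl\{(g,x')\in G\times X:gx'=x'\bigr\},\qquad
  \pi:\Scal\longrightarrow X.
\]
The map $\pi$ is finite and \'etale, because its pull-back along the faithfully
flat orbit map $G_\Kbar\to X_\Kbar$ is $H\times G_\Kbar\to G_\Kbar$. Restricting
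the matrix coefficients of $\rho$ to $\Scal$ gives a map of vector bundles
\[
  \End(W)^\vee\otimes\Ocal_X\longrightarrow\pi_*\Ocal_\Scal,
\]
which is equivariant when $G$ acts by conjugation on $\End(W)$ and on the first
coordinate of $\Scal$. Its kernel at $x$ is the annihilator of the algebra
\[
  R:=\Span_\Kbar\rho(H)\subseteq\End(W)\otimes\Kbar.
\]
If $R$ is not invariant under conjugation by $G$, then
Proposition~\ref{proposition:grassmannian} again bounds $\delta(X)$.

Suppose that $R$ is invariant. A finite-dimensional matrix algebra contains the
inverse of each of its invertible elements. So $\{g\in G(\Kbar):\rho(g)\in R\}$
is a closed normal subgroup of $G(\Kbar)$, and it contains $H\ne1$. Since $G$ is
adjoint and simple, this subgroup is all of $G(\Kbar)$. We conclude that
\begin{equation}
  \label{eqn:span}
  \Span_\Kbar\rho(H)=\Span_\Kbar\rho\bigl(G(\Kbar)\bigr).
\end{equation}

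\Step{5}{Stabilizers of Lie type}
It follows from~\eqref{eqn:span} that $H$ and $G$ have the same invariant
subspaces in $\rho_0\otimes\Kbar$. Theorem~\ref{theorem:LP} shows that $K$ has
characteristic $p>0$ and that $(G^F)^\der\subseteq H\subseteq G^F$ for a
Frobenius map $F$. Moving $x$ replaces $H$ by a conjugate and
preserves~\eqref{eqn:span}. So by Lemma~\ref{lemma:frobenius}(a) we may assume
that $F$ is defined over $\FF_p$. Its fixed subgroup $\Gamma$ is then a finite
\'etale subgroup of $G$ that is \emph{defined over $K$}.

Let $Y$ be the subfunctor of $X$ consisting of the points whose stabilizer is
contained in $\Gamma$. Since $\pi$ is finite and locally free, $Y$ is a closed
$K$-subscheme of $X$. We claim that
\begin{equation}
  \label{eqn:canonical}
  Y_\Kbar\cong\Gamma_\Kbar/H.
\end{equation}

To see this, we compute the inverse image of $Y_\Kbar$ under the orbit map
$g\mapsto gx$. Let $B$ be a $\Kbar$-algebra and let $g\in G(B)$. The point $gx$
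lies in $Y(B)$ if and only if
\[
  F(ghg^{-1})=ghg^{-1}\quad\text{for all $h\in H$.}
\]
Since $F(h)=h$, this says that $z:=g^{-1}F(g)$ centralizes $H$. In that case
$\rho(z)$ commutes with $R$. Now $G$ is reduced, so~\eqref{eqn:span} shows that
$\rho$ maps the scheme $G_\Kbar$ into the linear space $R$. As $\rho$ is a closed
immersion, $z$ lies in the scheme-theoretic center of $G$, and this center is
trivial. Hence $gx\in Y(B)$ if and only if $F(g)=g$. The inverse image of
$Y_\Kbar$ is therefore $\Gamma_\Kbar$, which proves~\eqref{eqn:canonical}.

Thus $X$ contains a nonempty finite $K$-scheme of length $[G^F:H]$, and so
\[
  \delta(X)\le[G^F:H]\le[G^F:(G^F)^\der].
\]
This is bounded by Lemma~\ref{lemma:frobenius}(b). We have proved $(B_r)$, and
the theorem follows by induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{theorem:homog}$ and~$\ref{theorem:PN}$]
Theorem~\ref{theorem:homog} is Theorem~\ref{theorem:families} for the families
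$\GL_n$ and $\PGL_n$ over $T=\Spec\ZZ$. We set $C(N):=C_1(N+1)$.
\par\noindent(a)\enspace The orbit $O_f$ is the quotient of $\PGL_{N+1}$ by the
automorphism group scheme of $f$. By assumption it descends to a $K$-subscheme
$X$ of $\End_d^N$. This subscheme is stable under $\PGL_{N+1}$, as may be checked
over $\Kbar$, so it is a homogeneous space. Hence $X(L)\ne\emptyset$ for some $L$
with $[L:K]\le C(N)$, and a point of $X(L)$ is a conjugate of $f$ with
coefficients in $L$.
\par\noindent(b)\enspace By Galois descent, $O_f$ is defined over the perfect
closure $K'$ of $K$. By~(a), some conjugate of $f$ is defined over an extension
of $K'$ of degree at most $C(N)$. Its finitely many coefficients generate a
finite extension of $K$ of separable degree at most $C(N)$.
\end{proof}

\section{FOD/FOM Bounds for Other Varieties}
\label{section:varieties}

We use the formalism of Bresciani and Vistoli \cite[\S\S3 and~5]{BV2}. Let $V$ be
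a projective variety over $\Kbar$, and let $\xi$ be a structure on $V$. It is
always understood that $H:=\Aut(V,\xi)$ is a group scheme of finite type acting
faithfully on $V$. When the FOM of $(V,\xi)$ is contained in $K$, the twisted
forms of $(V,\xi)$ are classified by the \emph{residual gerbe}. This is an
algebraic stack $\Xcal/K$ with $\Xcal_\Kbar\cong BH$, and it carries a universal
family $\Vcal\to\Xcal$ with geometric fiber $V$. A field $L$ is a FOD exactly
when $\Xcal(L)\ne\emptyset$. Our task is thus to bound $\delta(\Xcal)$.

\begin{proof}[Proof of Theorem~$\ref{theorem:varieties}(\mathrm a)$]
Let $J_m$ be the group of automorphisms of the augmented algebra
$K[z_1,\dots,z_N]/(z_1,\dots,z_N)^{m+1}$, where $m\ge1$. Filtering by the degree
in $z$ shows that $J_m$ is an extension of $\GL_N$ by an iterated extension of
copies of $\GG_a$. Lemma~\ref{lemma:devissage} gives
\[
  c(J_m)\le c(\GL_N)\quad\text{for every $m\ge1$.}
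\]

The marked point defines a section of $\Vcal\to\Xcal$ through the smooth locus.
The $m$th infinitesimal neighborhood of this section gives a morphism
$\Xcal\to BJ_m$. Geometrically, it comes from the action $H\to J_m$ on $m$-jets.

The kernels of the maps $H\to J_m$ form a decreasing chain of closed subgroups,
which must stabilize. The limit acts trivially on the formal neighborhood of the
marked point. Since $V$ is integral and separated, it acts trivially on $V$, so
it is the trivial group. Thus $H\to J_m$ is a closed immersion for large $m$.

For such $m$, the fiber product $X:=\Xcal\times_{BJ_m}\Spec K$ becomes $J_m/H$
over a finite extension. So it is a homogeneous space for $J_m$, and it maps to
$\Xcal$. Hence
\[
  \delta(\Xcal)\le\delta(X)\le c(J_m)\le c(\GL_N)\le C_1(N).
\]
For $N=1$ we have $c(\GL_1)=1$.
\end{proof}

For the rest of this section, $K$ has characteristic~$0$. We begin with a
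specialization lemma.

\begin{lemma}
\label{lemma:specialize}
Let $X$ and $Y$ be projective varieties over $K$, with $Y$ smooth and
geometrically integral. If $X$ has a point over an extension of $K(Y)$ of degree
at most $b$, then $\delta(X)\le b\cdot\delta(Y)$.
\end{lemma}

\begin{proof}
Choose $y\in Y(K')$ with $[K':K]=\delta(Y)$. A regular system of parameters at
$y$ defines a valuation of $K'(Y)$ that is trivial on $K'$ and has residue field
$K'$. The variety $X$ has a point over an extension $M/K'(Y)$ of degree at most
$b$. Extend the valuation to $M$. Its residue field has degree at most $b$ over
$K'$, and the valuative criterion of properness gives a point of $X$ over that
field.
\end{proof}

The next result is a short consequence of Birkar's boundedness theorem. The
reduction to terminal Fano varieties over a non-closed field is the one used by
Pieropan~\cite{Pi}.

\begin{proposition}
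\label{proposition:RC}
There is a constant $C_2(N)$ such that $\delta(X)\le C_2(N)$ for every smooth
projective geometrically rationally connected variety $X$ of dimension at most
$N$ over a field of characteristic $0$.
\end{proposition}

\begin{proof}
We use induction on $\dim X$, the case of dimension $0$ being clear. If
$\dim X>0$, then the canonical class of $X$ is not pseudo-effective. The minimal
model program over $K$ ends with a Mori fiber space $X'\to Y$, where $X'$ is
birational to $X$; see~\cite{BCHM,Pi}. The base $Y$ is geometrically rationally
connected and has smaller dimension. The generic fiber $X'_\eta$ is a terminal
Fano variety over $K(Y)$.

By \cite[Theorem~1.1]{Bi}, there are integers $m$ and $e$, depending only on $N$,
such that $-mK_{X'_\eta}$ is very ample of degree at most $e$. Apply
Lemma~\ref{lemma:section} to the open subset of $X'_\eta$ on which
$X'\dashrightarrow X$ is defined. This gives a point of $X$ over an extension of
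$K(Y)$ of degree at most $e$. Now apply Lemma~\ref{lemma:specialize} and the
induction hypothesis to a resolution of $Y$.
\end{proof}

Suppose that $H$ is finite. The coarse space $\bar V$ of $\Vcal$ is then a
projective $K$-model of $V/H$. Let $\tilde V$ be any smooth projective variety
that is $K$-birational to $\bar V$. Since $H$ acts freely on a dense open subset
of $V$, the map $\Vcal\to\bar V$ is birational, and we obtain a rational map
$\tilde V\dashrightarrow\Xcal$. The Lang--Nishimura theorem for tame stacks
\cite[Theorem~4.1]{BV1} says that such a map carries the existence of a rational
point from its smooth source to its proper target. Therefore
\begin{equation}
  \label{eqn:compression}
  \delta(\Xcal)\le\delta(\tilde V).
\end{equation}
This use of the quotient goes back to~\cite{DE}; see also~\cite{BV2}
and~\cite[\S7]{DS}.

\begin{proof}[Proof of Theorem~$\ref{theorem:varieties}(\mathrm b)$]
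The variety $\tilde V$ is geometrically dominated by $V$, so it is geometrically
rationally connected. Combine~\eqref{eqn:compression} with
Proposition~\ref{proposition:RC}.
\end{proof}

\begin{definition}
A \emph{polarized dynamical system of degree $d$} on $V$ consists of a morphism
$f:V\to V$ together with the numerical class of an ample line bundle $\Lcal$
satisfying $f^*\Lcal\cong\Lcal^{\otimes d}$. Isomorphisms are required to respect
both $f$ and this class.
\end{definition}

\begin{proof}[Proof of Theorem~$\ref{theorem:varieties}(\mathrm c)$]
The group $H$ is of finite type because it preserves an ample class. Each
iterate of $f$ has finitely many fixed points, so the identity component of $H$
fixes every periodic point. The periodic points are Zariski dense~\cite{Fa}.
Hence $H$ is finite, and~\eqref{eqn:compression} applies.

The map $f$ induces an endomorphism $\bar f$ of the normal variety $\bar V$ that
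is defined over $K$. It is polarized of degree $d$ by \cite[Theorem~1.3]{MZ}. Let
$\bar V\dashrightarrow Y$ be Nakayama's special maximal rationally connected
fibration~\cite{Na}. It is unique up to a unique compatible isomorphism, so it is
defined over $K$. By \cite[Theorem~1.3 and Proposition~1.6]{MZ}, it has the
following properties.
\begin{itemize}
\item The general fiber is rationally connected.
\item The map $\bar f$ descends to an endomorphism $g$ of $Y$ that is polarized
  of degree $d$.
\item There is an abelian variety $T$ and a finite surjection $T\to Y_\Kbar$,
  \'etale in codimension one, such that $g$ lifts to $T$.
\end{itemize}
Let $n=\dim Y$. We claim that $Y$ has quotient singularities and that
\begin{equation}
  \label{eqn:fix}
  1\le\#\Fix(g)\le\mu(2n)\cdot(\sqrt d+1)^{2n},
\end{equation}
where $\mu(2n)$ is the largest order of a finite subgroup of $\GL_{2n}(\ZZ)$.

To prove the claim we may work over $\CC$. By purity, the Galois closure of
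$T\to Y$ is \'etale over $T$, so it is again an abelian variety. Thus
$Y=\CC^n/\Pi$ for a discrete group $\Pi$ of affine maps whose translations form
a lattice $\Lambda$ of finite index. In particular, $Y$ has quotient
singularities. The group $\Pi/\Lambda$ acts faithfully on $\Lambda$, so its order
is at most $\mu(2n)$.

The map $g$ lifts to an invertible affine map $\tilde g$ of $\CC^n$, say with
linear part $M$. Conjugating the translation by $\lambda\in\Lambda$ by $\tilde g$
gives the translation by $M\lambda$. The latter covers the identity of $Y$, so
$M\lambda\in\Lambda$. Hence $\tilde g$ induces an endomorphism $g_A$ of
$A:=\CC^n/\Lambda$.

The polarization of $Y$ pulls back to a positive definite Hermitian form that is
preserved by $\Pi/\Lambda$ and is multiplied by $d$ under $M$. So for each
$\gamma\in\Pi/\Lambda$, the eigenvalues of the linear part $M_\gamma$ of
$\gamma\circ g_A$ all have absolute value $\sqrt d$. It follows that
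\[
  0<\#\Fix(\gamma\circ g_A)=\bigl|\det(M_\gamma-1)\bigr|^2\le(\sqrt d+1)^{2n}.
\]
The fixed points of $g$ are precisely the images of the fixed points of the maps
$\gamma\circ g_A$. This proves~\eqref{eqn:fix}.

The set $\Fix(g)$ is Galois-stable, so $Y$ has a closed point whose degree is
bounded in terms of $N$ and $d$. By \cite[Theorem~2]{Br}, a rational point on a
variety with quotient singularities lifts to any resolution over an extension
whose degree is bounded in terms of the dimension. Hence $\delta(\tilde Y)$ is
bounded in terms of $N$ and $d$ for a resolution $\tilde Y$ of $Y$.

Finally, choose $\tilde V$ so that $\tilde V\to\tilde Y$ is a morphism. Its
generic fiber is smooth, projective, and geometrically rationally connected.
Proposition~\ref{proposition:RC} and Lemma~\ref{lemma:specialize} give
$\delta(\tilde V)\le C_2(N)\,\delta(\tilde Y)$, and~\eqref{eqn:compression}
completes the proof.
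\end{proof}

\section{Coarse Moduli Spaces over Imperfect Fields}
\label{section:example}

The space $\Mcal_d^1$ is affine, and its coordinate ring consists of
conjugation-invariant functions on $\End_d^1$; see~\cite{Si2}. The idea of the
example is that, along a locus of maps with a large $p$-group of automorphisms,
an invariant function is forced to be a function of a high power of the
parameter.

\begin{proof}[Proof of Theorem~$\ref{theorem:example}$]
Write $a=t^{1/q}$. For $u=(u_\beta)_{\beta\in\FF_q}$ with all $u_\beta\ne0$, put
\[
  f_u(z):=z-\sum_{\beta\in\FF_q}\frac{u_\beta}{z+\beta}.
\]
This defines a morphism $\GG_m^{\,q}\to\End^1_{q+1}$ over $\FF_q$. Logarithmic
differentiation of $z^q-z$ gives $\sum_\beta(z+\beta)^{-1}=-(z^q-z)^{-1}$, so
$f=f_{(a,\dots,a)}$.

Conjugation by the translations $z\mapsto z+\beta$ permutes the coordinates of
$u$ through the regular action of $\FF_q$. So if $\Phi$ is an invariant function
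on $\End_{q+1}^1$ over $\FF_p$, then $\Phi(f_u)$ is a linear combination of orbit
sums of Laurent monomials in $u$. The size of each orbit is a power of $p$.
Hence an orbit sum vanishes at $u=(a,\dots,a)$ unless the orbit consists of a
single monomial. The fixed monomials are the powers of $\prod_\beta u_\beta$, so
\[
  \Phi(f)\in\FF_q[a^q,a^{-q}]\cap\FF_p(a)\subseteq K.
\]
This proves that $\langle f\rangle\in\Mcal_{q+1}^1(K)$.

Now suppose that $g=f^\f$ is defined over a finite extension $L$ of $K$. The only
fixed point of $f$ is $\infty$, so the fixed point divisor of $g$ is $(q+2)[P]$
with $P=\f^{-1}(\infty)$. This divisor is defined over $L$. The largest power of
$p$ dividing $q+2$ is $1$ if $p$ is odd, and $2$ if $p=2$. Therefore $L':=L(P)$
satisfies $[L':L]\le2$.

The divisor $g^*[P]$ is defined over $L'$. It is geometrically reduced, since
$f^{-1}(\infty)=\FF_q\cup\{\infty\}$ consists of $q+1$ distinct points. So its
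points are separable over $L'$. These points include $\f^{-1}(0)$, $\f^{-1}(1)$,
and $\f^{-1}(\infty)$, which determine $\f$. It follows that $\f$, and hence also
$f$, is defined over the separable closure of $L'$.

Thus $L'(a)/L'$ is separable, and so $L'/K$ and $L'(a)/K$ have the same
inseparable degree. The latter is at least $q$, because $K(a)/K$ is purely
inseparable of degree $q$. We conclude that $[L':K]\ge q$, and hence that
$[L:K]\ge q/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} C.~Birkar. Singularities of linear systems and boundedness of Fano
varieties. \emph{Ann. of Math. (2)}, 193:347--405, 2021.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan. Existence of
minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.},
23:405--468, 2010.

\bibitem{Br} G.~Bresciani. Uniform bounds for fields of definition in projective
spaces, 2024. arXiv:2405.03621.

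\bibitem{BV1} G.~Bresciani and A.~Vistoli. An arithmetic valuative criterion for
proper maps of tame algebraic stacks. \emph{Manuscripta Math.}, 173:1061--1071,
2024.

\bibitem{BV2} G.~Bresciani and A.~Vistoli. Fields of moduli and the arithmetic
of tame quotient singularities. \emph{Compos. Math.}, 160:982--1003, 2024.

\bibitem{DE} P.~D\`ebes and M.~Emsalem. On fields of moduli of curves.
\emph{J. Algebra}, 211:42--56, 1999.

\bibitem{DG} M.~Demazure and P.~Gabriel. \emph{Groupes alg\'ebriques, Tome I}.
Masson and North-Holland, 1970.

\bibitem{DS} J.~R. Doyle and J.~H. Silverman. A uniform
field-of-definition/field-of-moduli bound for dynamical systems on $\PP^N$.
\emph{J. Number Theory}, 195:1--22, 2019.

\bibitem{Fa} N.~Fakhruddin. Questions on self maps of algebraic varieties.
\emph{J. Ramanujan Math. Soc.}, 18:109--122, 2003.

\bibitem{GLS} D.~Gorenstein, R.~Lyons, and R.~Solomon. \emph{The Classification
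of the Finite Simple Groups, Number 3}. American Mathematical Society, 1998.

\bibitem{SGA1} A.~Grothendieck. \emph{Rev\^etements \'etales et groupe
fondamental (SGA~1)}. Lecture Notes in Math.~224, Springer, 1971.

\bibitem{Hi} R.~A. Hidalgo. A simple remark on the field of moduli of rational
maps. \emph{Q. J. Math.}, 65:627--635, 2014.

\bibitem{HM} B.~Hutz and M.~Manes. The field of definition for dynamical systems
on $\PP^N$. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)}, 9:585--601, 2014.

\bibitem{La} S.~Lang. Algebraic groups over finite fields.
\emph{Amer. J. Math.}, 78:555--563, 1956.

\bibitem{LP} M.~J. Larsen and R.~Pink. Finite subgroups of algebraic groups.
\emph{J. Amer. Math. Soc.}, 24:1105--1158, 2011.

\bibitem{LA} G.~Lucchini Arteche. Weak approximation for homogeneous spaces:
reduction to the case with finite stabilizer, 2015. arXiv:1504.08296.

\bibitem{MZ} S.~Meng and D.-Q. Zhang. Building blocks of polarized endomorphisms
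of normal projective varieties. \emph{Adv. Math.}, 325:243--273, 2018.

\bibitem{Mi} J.~S. Milne. \emph{Algebraic Groups}. Cambridge University Press,
2017.

\bibitem{MS} P.~Morton and J.~H. Silverman. Rational periodic points of rational
functions. \emph{Internat. Math. Res. Notices}, (2):97--110, 1994.

\bibitem{Na} N.~Nakayama. Intersection sheaves over normal schemes.
\emph{J. Math. Soc. Japan}, 62:487--595, 2010.

\bibitem{Pi} M.~Pieropan. On rationally connected varieties over $C_1$ fields of
characteristic $0$, 2019. arXiv:1905.02227.

\bibitem{Si1} J.~H. Silverman. The field of definition for dynamical systems on
$\PP^1$. \emph{Compositio Math.}, 98:269--304, 1995.

\bibitem{Si2} J.~H. Silverman. The space of rational maps on $\PP^1$.
\emph{Duke Math. J.}, 94:41--77, 1998.

\end{thebibliography}

\end{document}
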